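\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\title[A short proof of approximate tree packing]{A short proof of the approximate Tree Packing Conjecture for bounded degree trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ottcher, Hladk\'y, Piguet and Taraz showed that trees of bounded degree, with at most $n$ vertices each and at most $\binom n2$ edges altogether, pack into a complete graph on $(1+o(1))n$ vertices. We give a short, deterministic and self-contained proof. It reduces the problem to one about forests of constant size, which is solved by symmetry, and lifts the solution back along perfect matchings.
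\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{packing} of graphs $H_1,\dots,H_k$ into a graph $G$ consists of embeddings $h_i\colon H_i\to G$ such that no edge of $G$ is used twice. If there is one, we say that the graphs \emph{pack} into~$G$. Much of the work on packing large sparse graphs goes back to two conjectures about trees. The first is the Tree Packing Conjecture of Gy\'arf\'as~\cite{GL}, from 1976, and the second was made by Ringel~\cite{Ringel} in 1963.

\begin{conjecture}\label{conj:G}
If $T_j$ is a tree with $j$ vertices for $j=1,\dots,n$, then $T_1,\dots,T_n$ pack into~$K_n$.
\end{conjecture}

\begin{conjecture}\label{conj:R}
If $T$ is a tree with $n$ edges, then $2n+1$ copies of $T$ pack into $K_{2n+1}$.
\end{conjecture}

In both cases every edge of the host graph has to be used. For large $n$, Conjecture~\ref{conj:R} was proved by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and by Keevash and Staden~\cite{KS}. Also for large $n$, Conjecture~\ref{conj:G} was proved for trees of bounded degree by Joos, Kim, K\"uhn and Osthus~\cite{JKKO}, and for maximum degree up to $cn/\log n$ by Allen, B\"ottcher, Clemens, Hladk\'y, Piguet and Taraz~\cite{ABCHPT}. With no degree restriction, Janzer and Montgomery~\cite{JM} packed a linear number of the largest trees.

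These results were preceded by an approximate solution of both conjectures for bounded degrees, due to B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT} and stated below as Theorem~\ref{thm:main}. Their proof analyses a random embedding by the nibble method. Messuti, R\"odl and Schacht~\cite{MRS} found a simpler proof, which extends to minor-closed classes. It rests on two substantial results: the existence of resolvable designs, due to Ray-Chaudhuri and Wilson, and an approximate factorisation theorem that comes from the hypergraph matching theorems of Frankl and R\"odl and of Pippenger and Spencer.

The theorem has since been strengthened several times. Ferber, Lee and Mousset~\cite{FLM} allowed spanning graphs from separable families. Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} allowed arbitrary graphs of bounded degree; a shorter proof of their result, using pseudorandom hypergraph matchings, is due to Ehard and Joos~\cite{EJ}. Ferber and Samotij~\cite{FS} and Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} treated growing degrees by analysing randomised embedding algorithms.

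\medskip
The purpose of this note is to show that the theorem of~\cite{BHPT} needs none of this machinery.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $\Delta\in\NN$, and let $n$ be sufficiently large in terms of $\eps$ and~$\Delta$. Suppose that $T_1,\dots,T_k$ are trees with $v(T_i)\le n$ and $\Delta(T_i)\le\Delta$ for all $i$, and with $\sum_i e(T_i)\le\binom n2$. Then $T_1,\dots,T_k$ pack into $K_{\lfloor(1+\eps)n\rfloor}$.
\end{theorem}

The proof occupies Sections~\ref{sec:main}--\ref{sec:completion}. It uses no probability and no outside result.

\section{Outline of the proof}\label{sec:outline}

We delete a small independent set from each tree, leaving a forest $H_i$ whose components have bounded size. We pack the forests $H_i$, and then put the deleted vertices back greedily on a few reserved vertices of the host graph. This frame is that of Messuti, R\"odl and Schacht~\cite{MRS}, from whom we also take the idea of sorting components by isomorphism type while recording which vertices have deleted neighbours. The reserved vertices and the merging of small trees already occur in~\cite{BHPT}. Cutting along every $L$-th level is the layering technique familiar from Baker~\cite{Baker}.

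The main difficulty is to pack the $H_i$, and here our argument is different. In~\cite{MRS} this takes three nested decompositions, a procedure for assigning components to them, and a random balancing phase. Instead, we divide the host graph into a large constant number $q$ of clusters of equal size $m$, and proceed as follows.
\begin{itemize}
\item There are boundedly many types of component. So $H_i$ is contained, with little waste, in $m$ disjoint copies of a forest $F_i$ on $q$ vertices, its \emph{template}.
\item There are boundedly many possible templates. So we can place equal templates on $K_q$ in all $q!$ ways in turn. This covers the edges of $K_q$ almost evenly, and each of them at most $m$ times.
\item The edges between two clusters split into $m$ perfect matchings. So every edge of every template can have a matching of its own. Since $F_i$ has no cycle, its matchings form $m$ disjoint copies of $F_i$, \emph{however they were chosen}.
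\end{itemize}
The last observation is the standard fact that every covering graph of a forest is trivial (see~\cite{GT}). Bal, Frieze, Krivelevich and Loh~\cite{BFKL} use perfect matchings in blow-ups of a fixed tree in this way to pack tree factors. Turning a multiple cover into a single cover by blowing up points is also a classical device in design theory (see Wilson~\cite{Wilson}). Our contribution is to apply these ideas to templates, each of which is a scale model of one whole tree.

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:components} and~\ref{sec:completion}.

\section{Proof of the main theorem (Theorem~\ref{thm:main})}\label{sec:main}

To put the deleted vertices back, we need their neighbours to be well spread over the host graph. The following notions keep track of this.

\begin{definition}[Marked forest, load]
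A \emph{marked forest} is a forest $H$ together with a set $M(H)\subseteq V(H)$ of \emph{marked} vertices. Isomorphisms of marked forests must preserve both marked and unmarked vertices. In a packing $(h_i)$ of marked forests $(H_i)$, the \emph{load} of a host vertex $v$ is the number of indices $i$ with $v\in h_i(M(H_i))$.
\end{definition}

\begin{lemma}[Component lemma]\label{lem:components}
Let $\delta>0$ and $s\in\NN$, and let $n$ be sufficiently large in terms of $\delta$ and $s$. Let $H_1,\dots,H_k$ be marked forests with $k\le 2n$ and $\sum_i e(H_i)\le\binom n2$. Suppose that $v(H_i)\le n$ and $|M(H_i)|\le\delta n$ for all $i$, and that all components have at most $s$ vertices. Then $H_1,\dots,H_k$ have a packing into $K_{\lfloor(1+\delta)n\rfloor}$ in which all loads are at most $3\delta n$.
\end{lemma}

\begin{lemma}[Completion lemma]\label{lem:completion}
Let $T_1,\dots,T_k$ be forests of maximum degree at most $\Delta$, and let $S_i\subseteq V(T_i)$ be independent sets of size at most $\ell$. Let $H_i$ be the forest $T_i-S_i$ with the neighbours of $S_i$ marked. If $H_1,\dots,H_k$ have a packing into $K_N$ in which all loads are at most $\ell$, then $T_1,\dots,T_k$ pack into $K_{N'}$ for every integer $N'\ge N+(\Delta^2+1)\ell$.
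\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Delta\ge2$. Set
\[
\delta=\frac{\eps}{5\Delta^2},\qquad L=\max\{2,\lceil\Delta/\delta\rceil\},\qquad s=\Delta^L .
\]
Discard all one-vertex trees. As long as two members of the family have at most $n/2$ vertices each, replace them by their disjoint union. It suffices to pack the resulting forests, which we again call $T_1,\dots,T_k$. They have at most $n$ vertices each and no isolated vertices. All but at most one have more than $n/2$ vertices, and hence more than $n/4$ edges. Thus $(k-1)n/4\le\binom n2$, and so $k\le2n$.

Root every component of $T_i$, and sort the vertices into $L$ classes according to their depth modulo~$L$. Let $S_i$ be a smallest class, possibly empty. Then $|S_i|\le n/L\le\delta n/\Delta$, and $S_i$ is independent because $L\ge2$. Let $H_i$ be $T_i-S_i$ with the neighbours of $S_i$ marked, so that $|M(H_i)|\le\delta n$. The depths in a component of $H_i$ form an interval of integers that misses a residue class modulo $L$. Hence the component has at most $1+\Delta+\dots+\Delta^{L-2}\le s$ vertices.

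By Lemma~\ref{lem:components}, the $H_i$ pack into $K_N$ with all loads at most $\ell$, where $N=\lfloor(1+\delta)n\rfloor$ and $\ell=3\delta n$. For large $n$ we have
\[
N+(\Delta^2+1)\ell\le n+(3\Delta^2+4)\delta n\le\big(1+\tfrac45\eps\big)n\le\lfloor(1+\eps)n\rfloor ,
\]
so Lemma~\ref{lem:completion} gives the required packing.
\end{proof}

\section{Proof of the Component Lemma (Lemma~\ref{lem:components})}\label{sec:components}

\subsection{Constants}
Let $\mathcal R$ contain one representative of each isomorphism class of marked trees with at most $s$ vertices. Set
\[
C=\sum_{R\in\mathcal R}v(R),\qquad p=\lceil4C/\delta\rceil,\qquad q=p+2C+1,\qquad B=q!\,2^{q^2}.
\]
These numbers depend only on $\delta$ and $s$. Let $m=\lceil n/p\rceil$. Since $q\le p+3C\le(1+\frac34\delta)p$ and $pm\le n+p$, for large $n$ we have
\begin{equation}\label{eq:large}
qm\le(1+\delta)n,\qquad B\le m\Big/\binom q2,\qquad B\le\delta n/2 .
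\end{equation}

\subsection{Templates}
For each $i$, define a marked forest $F_i$ as follows: if exactly $a$ components of $H_i$ are isomorphic to $R\in\mathcal R$, then $F_i$ has $\lceil a/m\rceil$ components isomorphic to $R$. Write $mF_i$ for the disjoint union of $m$ copies of $F_i$. By construction,
\begin{equation}\label{eq:contained}
\text{$H_i$ is isomorphic, as a marked forest, to a union of components of $mF_i$.}
\end{equation}
Rounding up adds at most one copy of each $R$, and so at most $C$ vertices, $C$ edges and $C$ marked vertices. As $n\le pm$, this gives
\[
v(F_i)\le p+C\le q,\qquad e(F_i)\le\frac{e(H_i)}m+C,\qquad |M(F_i)|\le\delta p+C\le\tfrac54\delta q .
\]
Add unmarked isolated vertices to $F_i$ until it has exactly $q$ vertices; this preserves~\eqref{eq:contained}. We now sum over $i$, using $k\le2n\le2pm$ and $q(q-1)\ge(p+2C)^2\ge p^2+4pC+2$, and obtain
\begin{equation}\label{eq:sums}
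\sum_i e(F_i)\le\frac m2\,(p^2+4pC)\le m\binom q2-m
\qquad\text{and}\qquad
\sum_i|M(F_i)|\le\tfrac52\delta nq .
\end{equation}

\subsection{Placing the templates on $K_q$}
There are at most $2^{q^2}$ isomorphism classes of marked forests on $q$ vertices. So we can split $F_1,\dots,F_k$ into \emph{batches} of $q!$ mutually isomorphic marked forests, with at most $B$ forests left over.

We now label the vertices of each $F_i$ bijectively with $[q]=\{1,\dots,q\}$. For a batch of copies of $F$, use each of the $q!$ bijections $V(F)\to[q]$ exactly once. Label the leftover forests arbitrarily. By symmetry, within one batch all pairs from $[q]$ occur equally often as an edge, and all elements of $[q]$ are marked equally often. Therefore~\eqref{eq:sums} and~\eqref{eq:large} show that, for every pair $ab$ and every element $a$ of $[q]$,
\begin{align}
\big|\{i: ab\in E(F_i)\}\big|&\le\frac{m\binom q2-m}{\binom q2}+B\le m,\label{eq:edges}\\
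\big|\{i: a\in M(F_i)\}\big|&\le\tfrac52\delta n+B\le3\delta n.\label{eq:marks}
\end{align}

\subsection{Lifting}
By~\eqref{eq:large}, it is enough to pack into the complete graph on $[q]\times\ZZ_m$. For $a<b$ in $[q]$ and $d\in\ZZ_m$, consider the matching
\[
P(a,b,d)=\big\{\{(a,z),(b,z+d)\}: z\in\ZZ_m\big\}.
\]
These matchings are pairwise edge-disjoint. By~\eqref{eq:edges}, for each pair $a<b$ we can give distinct values $d_i(a,b)\in\ZZ_m$ to the indices $i$ with $ab\in E(F_i)$. Let $G_i$ be the graph on $[q]\times\ZZ_m$ formed by the matchings $P(a,b,d_i(a,b))$ over all edges $ab$ of $F_i$. Then $G_1,\dots,G_k$ are pairwise edge-disjoint.

Fix $i$. Since $F_i$ is a forest, there is a function $t\colon[q]\to\ZZ_m$ with
\[
t(b)-t(a)=d_i(a,b)\qquad\text{for all $ab\in E(F_i)$ with $a<b$.}
\]
Indeed, set $t=0$ at one vertex of each component and work outwards along the edges. For every $z\in\ZZ_m$, the map $a\mapsto(a,z+t(a))$ embeds $F_i$ into $G_i$, and these $m$ embeddings have disjoint vertex sets. Together they embed $mF_i$ into $G_i$, and by~\eqref{eq:contained} they restrict to an embedding $h_i\colon H_i\to G_i$.

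As the $G_i$ are edge-disjoint, the maps $h_i$ form a packing. Finally, $h_i$ can send a marked vertex to $(a,z)$ only if $a\in M(F_i)$. So all loads are at most $3\delta n$ by~\eqref{eq:marks}.\qed

\section{Proof of the Completion Lemma (Lemma~\ref{lem:completion})}\label{sec:completion}

Write $V(K_{N'})=V\cup W$, where $V$ is the vertex set of the copy of $K_N$ that carries the given packing $(h_i)$, and $|W|=N'-N\ge(\Delta^2+1)\ell$. We embed the vertices of the sets $S_i$ into $W$ one at a time, in any order, maintaining a packing of the parts embedded so far.

At every stage, each $v\in V$ is joined to $W$ by at most $\Delta\ell$ used edges. Indeed, every such edge is the image of an edge at a marked vertex mapped to $v$. There are at most $\ell$ such vertices, and each has degree at most $\Delta$.

Suppose that $x\in S_i$ is next. Since $S_i$ is independent, the neighbours of $x$ lie in $H_i$, so they are already embedded on at most $\Delta$ vertices of $V$. At most $\Delta^2\ell$ vertices of $W$ are joined to one of these by a used edge, and fewer than $\ell$ vertices of $W$ are occupied by other vertices of~$S_i$. Hence some $w\in W$ is of neither kind. Mapping $x$ to $w$ keeps the embedding of $T_i$ injective and uses only new edges. When all vertices have been placed, we have a packing of $T_1,\dots,T_k$.\qed

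\section{Concluding remarks}

\subsection{Algorithms and constants}
For fixed $\eps$ and $\Delta$, each step above is an explicit construction that takes time polynomial in $n$, so the packing is found by a deterministic polynomial-time algorithm. We have made no attempt to keep the threshold for $n$ small. Because of the constant~$B$, the bound we get is triply exponential in a power of $\Delta/\eps$.

\subsection{Limits of the method}
The argument does not recover the stronger results listed in Section~\ref{sec:intro}. It needs spare vertices, both for rounding up in the templates and for the set~$W$. It uses the degree bound to keep the number of component types and the number of marked vertices small. It also uses acyclicity in the lifting step: if a template contained a cycle, then the function $t$ would exist only when the signed sum of the values $d_i(a,b)$ around that cycle vanished, and the matchings could no longer be handed out independently for each pair of clusters.

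\end{document}
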